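\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\title{Circulant digraphs as Cayley digraphs of other abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobson and Morris characterized the circulant digraphs of order $n$ that are also Cayley digraphs of a given abelian group, under an arithmetic condition on $n$. We give a short, self-contained proof of their theorem, using counting arguments in place of the classification of finite simple groups. The proof includes the prime-power case and does not need the arithmetic condition, so it also establishes their conjecture that the theorem holds for every $n$.
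\end{abstract}

\maketitle

\section{Introduction}

One digraph can be a Cayley digraph of several nonisomorphic groups, and one would like to read these groups off from a connection set. For circulant digraphs of order $p^2$, with $p$ prime, this was done by Joseph \cite{Joseph}. Morris \cite{Morris} found the abelian groups that occur for a circulant digraph of odd prime-power order, and Kov\'acs and Servatius \cite{KS} did the same for powers of $2$. Dobson and Morris \cite{DM} extended these results to all orders $n$ for which $\gcd(k,\varphi(k))=1$, where $k$ is the product of the distinct primes dividing $n$. They conjectured that this restriction can be removed \cite[Conjecture 4.3]{DM}.

Their proof conjugates two regular abelian groups into a common nilpotent group, and then applies the prime-power results to its Sylow subgroups. The conjugation rests on a theorem of Dobson \cite{Dobson} and on the list of primitive groups with a regular cyclic subgroup \cite{Jones,Li}, which depends on the classification of finite simple groups.

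We prove their theorem for every $n$, without conjugating anything. Our starting point is that two regular abelian subgroups of a permutation group agree on several constructions involving an orbit $X$ of a point stabilizer. They give the same subgroup $\langle X\rangle$, the same group of periods of $X$, and the same multiples of $X$ by integers coprime to $n$. Using this, we prove a dichotomy for one orbit and one prime $p$ at a time (Lemma~\ref{dichotomy}). In the section between the periods of $X$ and $\langle X\rangle$, either every regular abelian group has a cyclic Sylow $p$-subgroup, or $X$ is essentially a union of cosets of the Sylow $p$-subgroup. The first alternative produces the cyclic factors in the theorem, and the second produces the condition on the connection set. The nilpotent reduction \cite[Theorem 2.15]{DM} is neither used nor reproved.

The method is that of Schur \cite{Schur}, and Lemmas~\ref{blocks} and~\ref{schur} are standard in the theory of Schur rings \cite[Chapter IV]{Wielandt}. Schur rings were applied to the present problem in \cite{KS}, and the congruence in Lemma~\ref{schur} was recently used for a different Sylow reduction in \cite{WQYG}. Much fuller descriptions of the orbits $X$ follow from work of Muzychuk \cite{Muz94}, Leung and Man \cite{LM}, and Evdokimov and Ponomarenko \cite{EP}. Lemma~\ref{dichotomy} should be seen as a small part of that theory, proved directly. Its division of cosets into full and partial ones follows Wielandt's proof of Schur's theorem on primitive groups \cite[\S25]{Wielandt}. No result from these papers is assumed.

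We finish this section with the definitions and the statement of the theorem of Dobson and Morris. Section 2 contains the group theory, and Section 3 deduces the main result, Theorem~\ref{main}.

All groups are finite, and abelian groups are written additively. We write $G_p$ and $G_{p'}$ for the Sylow $p$-subgroup and the Hall $p'$-subgroup of an abelian group $G$. For $B\le G$, a subset of $G$ is \textbf{$B$-periodic} if it is a union of cosets of $B$.

\begin{defn}
For $S\subseteq G$, the \textbf{Cayley digraph} $\Cay(G,S)$ has vertex set $G$, with an arc from $x$ to $y$ when $y-x\in S$.
\end{defn}

Recall that a digraph is isomorphic to a Cayley digraph of $H$ exactly when its automorphism group has a regular subgroup isomorphic to $H$.

\begin{defn}
The \textbf{wreath product} $\Gamma_1\wr\Gamma_2$ has vertex set $V(\Gamma_1)\times V(\Gamma_2)$, with an arc from $(u,v)$ to $(u',v')$ when $(u,u')$ is an arc of $\Gamma_1$, or $u=u'$ and $(v,v')$ is an arc of $\Gamma_2$. A digraph $\Gamma$ is of \textbf{product type} $\Gamma_1,\dots,\Gamma_r$ if $V(\Gamma)$ can be identified with $\prod_i V(\Gamma_i)$ so that $\prod_i\Aut(\Gamma_i)\le\Aut(\Gamma)$.
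\end{defn}

\begin{defn}\label{orderdef}
A \textbf{cyclic series} of an abelian $p$-group $B$ is a chain $0=B_0<B_1<\dots<B_m=B$ with cyclic factors. Its \textbf{type} is $(q_1,\dots,q_m)$, where $q_j=|B_j:B_{j-1}|$. We write $A\preceq B$ if $A$ is isomorphic to the direct product of the factors of some cyclic series of $B$. For abelian groups of the same order, $A\preceq B$ means that $A_p\preceq B_p$ for every prime $p$.
\end{defn}

This is the order defined in \cite{DM}. A second description of it given there is not equivalent; see Example~\ref{example}.

\begin{thm}[{\cite[Corollary 3.11]{DM}}]\label{DMthm}
Suppose that the product $k$ of the distinct primes dividing $n$ satisfies $\gcd(k,\varphi(k))=1$. Let $G$ and $H$ be abelian groups of order $n$, and let $\Gamma=\Cay(G,S)$. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ is isomorphic to a Cayley digraph of $\Z_n$ and to a Cayley digraph of $H$.
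\item For each prime $p\mid n$ there is a cyclic series $0=B_{p,0}<\dots<B_{p,m_p}=G_p$ such that
\begin{enumerate}
\item $\prod_j B_{p,j}/B_{p,j-1}\preceq H_p$, and
\item $S\setminus(B_{p,j}+G_{p'})$ is $B_{p,j}$-periodic for $0<j<m_p$.
\end{enumerate}
\item $\Gamma$ is of product type $(\Gamma_p)_{p\mid n}$, where $\Gamma_p\cong U_{p,m_p}\wr\dots\wr U_{p,1}$, each $U_{p,j}$ is a Cayley digraph of a nontrivial cyclic $p$-group $K_{p,j}$, and $\prod_jK_{p,j}\preceq H_p$.
\end{enumerate}
Each of these implies:
\begin{enumerate}
\item[(4)] $\Gamma$ is isomorphic to a Cayley digraph of every abelian group $H'\succeq H$.
\end{enumerate}
If $H$ is minimal under $\preceq$ among the groups satisfying \textup{(1)}, then the number $m_p$ in \textup{(2)} and \textup{(3)} is the rank of $H_p$.
\end{thm}

\section{Group Theoretic Results}

Let $V$ be a set of size $n$, let $K\le\Sym(V)$ contain a regular cyclic subgroup $C$, and fix $o\in V$. Each regular abelian subgroup $G\le K$ is identified with $V$ by $g\mapsto g(o)$. This makes $V$ an abelian group with zero $o$, on which $G$ acts by translations. Different choices of $G$ give different additions on $V$.

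\begin{defn}
A \textbf{suborbit} is an orbit of the stabilizer $K_o$, and a subset of $V$ is \textbf{invariant} if it is a union of suborbits. An object defined using the addition is \textbf{intrinsic} if it is the same for every regular abelian $G\le K$. The \textbf{radical} of $S\subseteq V$ is $\rad(S)=\{v:v+S=S\}$.
\end{defn}

Every element of $K$ is an element of $K_o$ followed by a translation. Hence, for invariant $S$,
\begin{equation}\label{translate}
g(v+S)=g(v)+S\qquad(g\in K,\ v\in V).
\end{equation}
In particular, $v+S=g(S)$ for any $g\in K$ with $g(o)=v$. So the sets $v+S$ and the digraph $\Cay(G,S)$ are intrinsic, and $K$ acts on this digraph by automorphisms.

\begin{lem}\label{blocks}
Let $S$ and $T$ be invariant.
\begin{enumerate}
\item $|S\cap(v+T)|$ is constant as $v$ ranges over a suborbit.
\item If $S$ is a subgroup for one choice of $G$, then it is a subgroup for every choice, with the same cosets, and $K$ permutes these cosets. We call such a set a \textbf{block}.
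\item $\langle S\rangle$ and $\rad(S)$ are intrinsic, and are blocks.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{translate} with $g\in K_o$. Part (2) follows from \eqref{translate} because a nonempty set $S$ is a subgroup exactly when $s+S=S$ for all $s\in S$. For (3), $\langle S\rangle$ is the set of vertices reachable from $o$ in $\Cay(G,S)$, and $\rad(S)$ is the set of vertices with the same out-neighbours as $o$.
\end{proof}

\begin{lem}[Schur]\label{schur}
Let $S$ be invariant.
\begin{enumerate}
\item For a positive integer $k$ coprime to $n$, the set $kS=\{ks:s\in S\}$ is invariant and intrinsic. Multiplication by $k$ permutes the suborbits.
\item If $P_1\le C$ has prime order $p$, then the set $\{px:0<|S\cap(x+P_1)|<p\}$, computed in $C$, is invariant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be a prime. The walks of length $q$ from $o$ to $v$ in $\Cay(G,S)$ correspond to the $q$-tuples from $S$ with sum $v$. By cyclically shifting the tuples, we see that their number is congruent modulo $q$ to $|\{s\in S:qs=v\}|$. The set of $v$ for which the number of walks is not divisible by $q$ is invariant and intrinsic. For $q=p$ and $G=C$ it is the set in (2). For $q\nmid n$ it is $qS$, and factoring $k$ into primes gives the first assertion of (1). Multiplication by $k$ therefore permutes the invariant sets, and so it permutes the minimal nonempty ones.
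\end{proof}

The next lemma is the main step.

\begin{lem}\label{dichotomy}
Let $p$ be a prime with $p^2\mid n$, and let $X$ be a suborbit with $\langle X\rangle=V$ and trivial radical. Then at least one of the following holds.
\begin{enumerate}
\item[(A)] For every regular abelian $G\le K$, the group $G_p$ is cyclic.
\item[(B)] For every regular abelian $G\le K$, there is $Y\subseteq G_{p'}$ such that $X\cup Y$ is $G_p$-periodic.
\end{enumerate}
\end{lem}

\begin{proof}
We compute in $C$ unless we say otherwise. Write $n=p^an'$ with $p\nmid n'$, and let $P_j\le C$ have order $p^j$. The \emph{level} of $x$ is the least $l$ with $x\in P_l+C_{p'}$. A \emph{line} is a coset of $P_1$. A line is \emph{full} if it is contained in $X$, and \emph{partial} if it meets $X$ but is not full. By hypothesis there is a partial line, and $X$ has an element of level $a$.

Let $M_e$ be the group of units of $\Z_n$ congruent to $1$ modulo $p^en'$. It fixes every element of level at most $e$. If $x$ has level $l>e\ge1$, its orbit under $M_e$ is $x+P_{l-e}$. Let $i$ be the least level of an element of $X$. Since $M_i$ fixes a point of $X$ and permutes the suborbits, it stabilizes $X$. Thus
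\begin{equation}\label{full}
\text{every element of $X$ of level greater than $\max(i,1)$ lies on a full line.}
\end{equation}
Let $R$ be the intersection of all blocks containing $P_1$; it is itself a block. Since radicals of invariant sets are blocks,
\begin{equation}\label{spread}
\text{every $P_1$-periodic invariant set is $R$-periodic.}
\end{equation}

\smallskip
\noindent\textbf{Case 1: $i\ge2$.} We prove (A). By \eqref{full}, the partial lines lie in level $i$. Multiplication by $s=1+p^{i-1}n'$ acts as a $p$-cycle on each line in level $i$, so $sX\ne X$. As $s^p\in M_i$, the suborbits $X,sX,\dots,s^{p-1}X$ are distinct. Let $Z$ be their union. Then $Z$ is $P_1$-periodic, hence $R$-periodic, and each line of $Z$ in level $i$ contains exactly one point of $X$.

We claim that $P_2\not\le R$. Suppose otherwise. A $P_2$-periodic set with an element of level at most $2$ also has an element of level $0$. Applied to $Z$, this gives $i\ge3$. Let $X_i$ be the set of elements of $X$ of level $i$. The level $i$ part of $Z$ is $X_i+P_1$ and is $P_2$-periodic, so $pX_i=p(X_i+P_1)$ is $P_1$-periodic. This set is invariant by Lemma~\ref{schur}(2), and so it is $P_2$-periodic by \eqref{spread}. All its elements have level $i-1$, whence $i\ge4$.

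Now put $t=1+p^{i-2}n'$. Since $2(i-2)\ge i$, the binomial theorem gives $t^p\equiv s\pmod{p^in'}$, so $t^pX=sX$. For $x\in X_i$ we have $tx\in x+P_2\subseteq Z$, so $tX=s^cX$ for some $c$. But then $sX=t^pX=s^{cp}X=X$. This contradiction proves the claim.

Hence $R\le P_1+C_{p'}$, and for each $x\in X$ the coset $x+R$ lies in a single level. If $x$ has level $i$, then $|X\cap(x+R)|=|R|/p$, which is not divisible by $p$. If $x$ has higher level, then $|X\cap(x+R)|$ is divisible by $p$, by \eqref{full}. By Lemma~\ref{blocks}(1) the second possibility does not occur. So $i=a$ and $s=1+n/p$.

If some $G_p$ were not cyclic, then $n/p$ would annihilate $G$, and we would have $sX=X$ in $G$. This is impossible because $sX$ is intrinsic. So (A) holds.

\smallskip
\noindent\textbf{Case 2: $i\le1$.} We prove (B). By \eqref{full}, the partial lines are the lines $y+P_1$ with $y$ in some nonempty set $Y\subseteq C_{p'}$. By Lemma~\ref{schur}(2), $pY$ is invariant. Multiplying by a unit of $\Z_n$ that is inverse to $p$ modulo $n'$ shows that $Y$ is invariant. As $X\not\subseteq Y$, we have $X\cap Y=\emptyset$. Some $x\in X$ lies on a partial line, so $x+R$ meets $Y$. By Lemma~\ref{blocks}(1) the same is true for an $x\in X$ of level $a$. Therefore $P_a\le R$.

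Suppose first that $M_0$ stabilizes $X$. For $y\in Y$, the group $M_0$ is transitive on $(y+P_1)\setminus\{y\}$, so this set lies in $X$. Thus $X\cup Y$ is $P_1$-periodic, and hence $R$-periodic. The block $R$ has order divisible by $p^a$, and the block $\langle Y\rangle$ has order prime to $p$. So for every $G$ we have $G_p\le R$ and $Y\subseteq G_{p'}$, and (B) follows from Lemma~\ref{blocks}(2).

It remains to rule out that $kX\cap X=\emptyset$ for some $k\in M_0$. Such a $k$ fixes each $y\in C_{p'}$ and stabilizes the line $y+P_1$. So $X$ has no element of level $0$, and each partial line contains at most $(p-1)/2$ points of $X$. Let $F$ be the union of the full lines, and let $f$ be their number. By \eqref{full}, $f>0$. The set
\[
D=\{v:|X\cap(v+X)|\ge pf\}
\]
is invariant by Lemma~\ref{blocks}(1), and it contains $P_1$. Hence $\langle D\rangle\ge R\ge P_a$, and $D$ contains an element $v$ of level $a$. As $a\ge2$, translation by $v$ takes no partial line to a partial line. If $F$ and $v+F$ have $h$ lines in common, then counting line by line gives
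\[
pf\le|X\cap(v+X)|\le ph+2(f-h)\frac{p-1}{2}=pf-(f-h).
\]
So $h=f$, that is, $v+F=F$. Then $F$ is $P_a$-periodic, and so it has an element of level $0$, a contradiction.
\end{proof}

We now apply the dichotomy to sections of $V$.

\begin{thm}\label{series}
For each prime $p\mid n$ there is a sequence $\mathbf q=(q_1,\dots,q_m)$ with the following property. For every regular abelian $G\le K$, the group $G_p$ has a cyclic series $0=B_0<\dots<B_m=G_p$ of type $\mathbf q$ such that $S\setminus(B_j+G_{p'})$ is $B_j$-periodic for every invariant set $S$ and every $j$.
\end{thm}

\begin{proof}
Computing in $C$ shows that the intersection of two blocks has order the greatest common divisor of their orders. So, in any $G$, the Sylow $p$-subgroup of the intersection equals that of one of the two blocks. The Sylow $p$-subgroups of the blocks therefore form a chain. For each $G$, fix a refinement of this chain to
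\[
0=G(0)<G(1)<\dots<G(a)=G_p,\qquad |G(j)|=p^j.
\]
Call $j$ \emph{good} if $X\setminus(G(j)+G_{p'})$ is $G(j)$-periodic for every suborbit $X$ and every $G$. The indices $0$ and $a$ are good. It suffices to show that the terms with good indices form a cyclic series.

Suppose that $j$ is not good, as witnessed by $X$ and $G$. We claim that $H(j+1)/H(j-1)$ is cyclic for every regular abelian $H\le K$. Consider the blocks $L=\rad(X)\le U=\langle X\rangle$, and let their Sylow $p$-subgroups have orders $p^\ell$ and $p^u$. If $j\le\ell$, then $X$ is $G(j)$-periodic. If $j\ge u$, then $X\subseteq G(j)+G_{p'}$. Hence $\ell<j<u$.

Let $\overline K$ be the group induced on the cosets of $L$ in $U$ by the setwise stabilizer of $U$. Each $H$ yields a regular abelian subgroup $U/L$ of $\overline K$, with Sylow $p$-subgroup isomorphic to $H(u)/H(\ell)$. The one coming from $C$ is cyclic. The setwise stabilizer of $L$ is generated by $K_o$ and the translations by elements of $L$, which fix every coset. So $X/L$ is a suborbit of $\overline K$. It generates $U/L$ and has trivial radical, and $p^2$ divides $|U:L|$. Thus Lemma~\ref{dichotomy} applies.

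Assume that (B) holds, and compute in $G$. For $x\in X\setminus(G(j)+G_{p'})$ and $z\in G(j)$, the coset $x+z+L$ lies in $X/L$ or in $(U/L)_{p'}$. The latter is impossible, because the $p$-component of $x+z$ lies outside $G(j)$ and hence outside $L$. So $x+z\in X$, contrary to the choice of $X$ and $G$. Therefore (A) holds, and $H(u)/H(\ell)$ is cyclic for every $H$. The claim follows.

Finally, let $b<c$ be consecutive good indices. For $b<j<c$, the claim shows that multiplication by $p$ maps $H(j+1)\setminus H(j)$ into $H(j)\setminus H(j-1)$. So an element of $H(c)\setminus H(c-1)$ has order $p^{c-b}$ modulo $H(b)$, and $H(c)/H(b)$ is cyclic.
\end{proof}

We also need two classical facts about cyclic series, which belong to the theory of Hall polynomials \cite[Chapter II]{Macdonald}. We include the proofs.

\begin{lem}\label{order}
Let $A=\prod_j\Z_{p^{\mu_j}}$ and $B=\prod_j\Z_{p^{\lambda_j}}$ have the same order, where both sequences of exponents are nonincreasing and padded with zeros.
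\begin{enumerate}
\item Every rearrangement of the type of a cyclic series of $B$ is again the type of a cyclic series of $B$.
\item $A\preceq B$ if and only if $\mu_1+\dots+\mu_s\le\lambda_1+\dots+\lambda_s$ for all $s$.
\end{enumerate}
In particular, $\preceq$ is a partial order whose greatest element is the cyclic group.
\end{lem}

\begin{proof}
(1) By duality, an abelian group $E$ with a subgroup $N$ also has a subgroup isomorphic to $E/N$ with quotient isomorphic to $N$. Applying this to $B_{j+1}/B_{j-1}$ interchanges two adjacent factors of a series.

(2) If $A\preceq B$, use (1) to arrange the factors from the bottom up with orders $p^{\mu_1},p^{\mu_2},\dots$. The $s$th term of the series has order $p^{\mu_1+\dots+\mu_s}$ and is generated by $s$ elements. Such a subgroup of $B$ has order at most $p^{\lambda_1+\dots+\lambda_s}$.

For the converse we use induction on $|B|$. If $B\neq0$, choose $t$ with $\lambda_t\ge\mu_1>\lambda_{t+1}$. In the direct factor $\Z_{p^{\lambda_t}}\times\Z_{p^{\lambda_{t+1}}}$, the element $z=(p^{\lambda_t-\mu_1},1)$ generates a subgroup of order $p^{\mu_1}$ with cyclic quotient. So the exponents of $B/\langle z\rangle$ are obtained by replacing $\lambda_t,\lambda_{t+1}$ with $\lambda_t+\lambda_{t+1}-\mu_1$, which lies between them. The sum of the first $s$ of these is at least $s\mu_1$ if $s<t$, and equals $\lambda_1+\dots+\lambda_{s+1}-\mu_1$ otherwise. In both cases it is at least $\mu_2+\dots+\mu_{s+1}$, so induction applies.
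\end{proof}

\section{Graph Theoretic Results}

\begin{defn}
Let $\mathbf q=(q_1,\dots,q_m)$ be a sequence of nontrivial powers of $p$, and let $\Omega=\Z_{q_m}\times\dots\times\Z_{q_1}$. For distinct $x,y\in\Omega$, put $\delta(x,y)=(j,y_j-x_j)$, where $j$ is the largest index with $x_j\ne y_j$. Put $\delta(x,x)=0$. Let $W(\mathbf q)$ be the group of permutations of $\Omega$ that preserve $\delta$. This is the iterated wreath product of the regular groups $\Z_{q_j}$.
\end{defn}

Suppose that $B$ has a cyclic series $(B_j)$ of type $\mathbf q$, and choose a generator $b_j$ of $B_j$ modulo $B_{j-1}$ for each $j$. Every element of $B$ is uniquely of the form $\sum_j x_jb_j$ with $0\le x_j<q_j$. This identifies $B$ with $\Omega$ as a set, and for nonzero $c\in\Z_{q_j}$,
\begin{equation}\label{delta}
\delta(x,y)=(j,c)\iff y-x\in cb_j+B_{j-1}.
\end{equation}
In particular, the translations of $B$ form a regular subgroup of $W(\mathbf q)$.

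The digraphs constructed in the next lemma are essentially those of \cite[Lemma 3.1]{DM}.

\begin{lem}\label{wreath}
If each $U_j$ is a Cayley digraph of $\Z_{q_j}$, then $W(\mathbf q)\le\Aut(U_m\wr\dots\wr U_1)$. The $U_j$ can be chosen so that equality holds.
\end{lem}

\begin{proof}
Whether $(x,y)$ is an arc depends only on $\delta(x,y)$, which gives the inclusion. For equality, suppose inductively that $\Delta=U_{m-1}\wr\dots\wr U_1$ has no loops and has automorphism group $W(q_1,\dots,q_{m-1})$. For $m=1$, take $\Delta$ to be a single vertex.

If $q_m\ge3$, let $U_m$ be a directed cycle. Two vertices of $U_m\wr\Delta$ then lie in the same copy of $\Delta$ exactly when they have at least $|V(\Delta)|$ common out-neighbours. If $q_m=2$, let $U_m$ be $\overline{K_2}$ if $\Delta$ is weakly connected, and $K_2$ otherwise. The copies of $\Delta$ are then the weak components of $U_m\wr\Delta$ or of its complement.

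In each case an automorphism permutes the copies by an automorphism of $U_m$, which is a translation. It maps one copy to another by an automorphism of $\Delta$. So it preserves $\delta$.
\end{proof}

\begin{thm}\label{main}
All the conclusions of Theorem~\ref{DMthm} hold for every positive integer $n$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Take $K=\Aut(\Gamma)$ and $o=0$. Then $S$ is invariant, and $K$ contains the translations of $G$, a regular cyclic group, and a regular copy of $H$. Theorem~\ref{series} gives a cyclic series of $G_p$ satisfying (b). It also gives a cyclic series of $H_p$ of the same type, which proves (a).

$(2)\Rightarrow(3)$. Let $\mathbf q_p$ be the type of the given series of $G_p$, and introduce coordinates on each $G_p$ as above. Suppose that the $p$-component of $g\in G$ lies in $B_{p,j}\setminus B_{p,j-1}$. By (b), adding an element of $B_{p,j-1}$ to $g$ does not affect whether $g\in S$. Changing one component at a time and using \eqref{delta}, we see that whether $y-x\in S$ depends only on the values of $\delta$ on the $p$-components of $x$ and $y$, for $p\mid n$. Hence $\prod_pW(\mathbf q_p)\le\Aut(\Gamma)$. Lemma~\ref{wreath} supplies wreath products $\Gamma_p$ with $\Aut(\Gamma_p)=W(\mathbf q_p)$, and (a) is the required condition on their cyclic groups.

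$(3)\Rightarrow(1),(4)$. Put $\mathbf q_p=(|K_{p,1}|,\dots,|K_{p,m_p}|)$. By Lemma~\ref{wreath}, $\prod_pW(\mathbf q_p)\le\Aut(\Gamma)$. Let $H'\succeq H$. By Lemma~\ref{order}, $H'_p$ has a cyclic series of type $\mathbf q_p$, so $W(\mathbf q_p)$ contains a regular copy of $H'_p$. Hence $\Aut(\Gamma)$ contains a regular copy of $H'$. This proves (4), and the choices $H'=H$ and $H'=\Z_n$ give (1).

Finally, let $H^*$ be the direct product, over all primes, of the cyclic groups appearing in (2) or in (3). Then $H^*\preceq H$, and the same condition holds with $H^*$ in place of $H$. So $H^*$ satisfies (1). If $H$ is minimal, then $H\cong H^*$, and $H_p$ has rank $m_p$.
\end{proof}

For $G=\Z_n$, the theorem identifies a least group directly from the connection set. The last assertion below extends \cite[Corollary 3.13]{DM} to all $n$.

\begin{cor}\label{least}
Let $G=\Z_n$ and $\Gamma=\Cay(G,S)$. For each prime $p\mid n$, consider all subgroups $B\le G_p$ for which $S\setminus(B+G_{p'})$ is $B$-periodic. They form a cyclic series of $G_p$. Let $A$ be the direct product of the factors of all these series. Then $\Gamma$ is isomorphic to a Cayley digraph of an abelian group $H$ of order $n$ if and only if $A\preceq H$. If such an $H$ has $H_p$ noncyclic, then the subdigraph of $\Gamma$ induced on $G_p$ is a nontrivial wreath product.
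\end{cor}

\begin{proof}
If $A\preceq H$, these series satisfy (2). Conversely, any series satisfying (2) is obtained from one of them by omitting terms, so
\[
A_p\preceq\prod_jB_{p,j}/B_{p,j-1}\preceq H_p.
\]
If $H_p$ is noncyclic, then so is $A_p$. Hence $(S\cap G_p)\setminus B$ is $B$-periodic for some $0<B<G_p$, which gives the wreath product.
\end{proof}

\begin{eg}\label{example}
In \cite{DM}, the order $\preceq$ is also described by merging the parts of partitions. That relation is strictly smaller than the one in Definition~\ref{orderdef}, and the theorem needs the larger one. Let
\[
\Gamma=\Cay\bigl(\Z_{p^4},\{p^2\}\cup(1+p^2\Z_{p^4})\bigr),
\]
the wreath product of two directed cycles of length $p^2$. The only series satisfying (2)(b) have types $(p^4)$ and $(p^2,p^2)$. In $H=\Z_{p^3}\times\Z_p$, the subgroup $\langle(p,1)\rangle$ and its quotient are both cyclic of order $p^2$, so $\Gamma$ is isomorphic to a Cayley digraph of $H$. However, the partition $3+1$ cannot be obtained by merging parts of $4$ or of $2+2$.
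\end{eg}

\section{Future Work}

Theorem~\ref{series} treats all invariant sets at once, so the proof of Theorem~\ref{main} applies equally to colour digraphs. Lemma~\ref{blocks} and Lemma~\ref{schur}(1) hold without a regular cyclic subgroup. Cyclicity is needed to make the Sylow $p$-subgroups of the blocks a chain, and in the proof of Lemma~\ref{dichotomy}. Since the theorem is proved one prime at a time, it is natural to weaken the hypothesis one prime at a time.

\begin{prob}
Does the conclusion of Theorem~\ref{series} hold for a prime $p$ if $K$ is only assumed to contain a regular abelian subgroup whose Sylow $p$-subgroup is cyclic?
\end{prob}

\end{document}
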